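# Quarter-turn symmetric alternating sign matrices with a prescribed centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval and Duchon evaluated the six-vertex partition function of quarter-turn symmetric alternating sign matrices with a central $2\times2$ hole, at one value of the crossing parameter. We show that for a hole of any size and a general crossing parameter, the partition function is a bilinear combination of Kuperberg's two Pfaffians, with coefficients independent of the order of the matrix. This gives the weighted enumeration of quasi-quarter-turn symmetric matrices that Aval and Duchon asked for. We also prove that the probability of every central pattern is a rational function of the order on each residue class modulo 4, and that these functions obey a reciprocity law. Computing them for $3\times3$ patterns proves two conjectures of Stroganov.

## 1. Introduction

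An *alternating sign matrix* (ASM) is a square matrix in which every row and column has partial sums in $\{0,1\}$ and total sum $1$. Let $A(N)$ count the ASMs of order $N$, and let $A_{\rm HT}(N)$ count the half-turn symmetric ones.

For $L\not\equiv2\pmod4$, let ${\rm QT}(L)$ be the set of ASMs of order $L$ that are invariant under a quarter-turn. For $L\equiv2\pmod 4$ we follow Duchon [D]: the symmetry is imposed outside the central $2\times2$ block, and that block must be $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$. Put $T_L=|{\rm QT}(L)|$.

### Previous results

Kuperberg [K] (for $e=0$) and Razumov and Stroganov [RS2] (for $e=\pm1$) proved
$$T_{4N+e}=A(N)^2A_{\rm HT}(2N+e).\tag{1}$$
In these cases they wrote the partition function as a product of two Pfaffian factors, for a general crossing parameter $a$.

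Aval and Duchon [AD] proved $T_{4N+2}=A(N)A(N+1)A_{\rm HT}(2N+1)$ and found the distribution of the central $2\times2$ block. Their partition function identities require $a=e^{i\pi/3}$. They remark that the functions do not seem to factor for other $a$, and their first open problem is the enumeration by the number of $-1$ entries. Fischer and Saikia [FS] later refined these counts by the position of the $1$ in the first row, again at this special value of $a$.

For odd $L$, Stroganov [S, Conjectures 1a and 1b] conjectured the distribution of the four entries adjacent to the centre. His companion conjecture, on matrices symmetric in both diagonals, was proved in [BFK]. I know of no earlier proof of the two quarter-turn conjectures, and of no result for larger central blocks.

### The model

Fix $a\in\mathbb C^*$ with $a^4\ne1$, and put
$$\sigma(x)=x-x^{-1},\qquad \langle x\rangle=x+x^{-1},\qquad [x]=\sigma(x)/\sigma(a),$$
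$$\tau=\langle a\rangle=[a^2],\qquad t=\tau^2,\qquad \delta=\sigma(a)^2=t-4,$$
$$\alpha(x)=[ax][a/x]=\frac{t-\langle x\rangle^2}{\delta},\qquad g(x,u)=[au/x]\,[a^2x/u].$$

An *array* is a rectangular matrix whose partial row sums (from the left) and partial column sums (from the top) lie in $\{0,1\}$. Its rows and columns carry parameters. Consider an entry in a row with parameter $x$ and a column with parameter $u$. Let $h$ be the sum of the entries to its left, and $v$ the sum of those above it. The weight of the entry is

- $\tau$ if the entry is nonzero;
- $[ax/u]$ if it is zero and $h=v$;
- $[au/x]$ if it is zero and $h\ne v$.

These are the six-vertex weights of [K, AD], divided by $\sigma(a)$. The weight of an array is the product of the weights of its entries.

Let $\epsilon\in\{0,1\}^k$. Write $|\epsilon|$ for its sum and $\bar\epsilon$ for the complementary word. An *$\epsilon$-array* is an $n\times(n+k)$ array whose row sums $r_i$ and column sums $c_j$ satisfy
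$$r_i+c_i=1\quad(1\le i\le n),\qquad c_{n+j}=\epsilon_j\quad(1\le j\le k).$$
Its entries sum to $(n+|\epsilon|)/2$, so $n\equiv|\epsilon|\pmod 2$. Four rotated copies of an $\epsilon$-array form a quarter-turn symmetric configuration of order $2n+k$ with a central $k\times k$ hole.

Give the rows the parameters $X=(x_1,\dots,x_n)$ and the columns the parameters $(X,Y)$, where $Y=(y_1,\dots,y_k)$. Define
$$\Psi_\epsilon(X;Y)=\tau^{-(n+|\epsilon|)/2}\sum_{\epsilon\text{-arrays }M}{\rm weight}(M).$$
When all parameters equal $1$, this counts $\epsilon$-arrays with weight $t$ for each entry $-1$. Up to normalisation, the four functions with $k=2$ are those studied in [AD].

For $U=(u_1,\dots,u_m)$ let $\Pi(U)=\prod_{i<j}\alpha(u_j/u_i)/[u_j/u_i]$. For even $m$, Kuperberg's Pfaffians are
$$P(U)=\Pi(U)\operatorname{Pf}\left(\frac{[u_j/u_i]}{\alpha(u_j/u_i)}\right),\qquad Q(U)=\Pi(U)\operatorname{Pf}\left(\frac{[u_j^2/u_i^2]}{\alpha(u_j/u_i)}\right).$$
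For odd $m$ set $P=0$. To define $Q$ for odd $m$, border its skew matrix by a last column of $1$'s and a last row of $-1$'s, and multiply by $(-1)^{(m-1)/2}$. Thus $P(\emptyset)=Q(\emptyset)=Q(u)=P(u,v)=1$ and $Q(u,v)=\langle u/v\rangle$.

Both $P$ and $Q$ are Laurent polynomials (Lemma 5), and we put $p_m=P(1^m)$ and $q_m=Q(1^m)$. Finally, for $\eta\in\{0,1\}^k$ let $Y_\eta=(y_j:\eta_j=1)$ and
$$B_\eta(X;Y)=P(X,Y_\eta)\,Q(X,Y_{\bar\eta}).$$

### New results

**Theorem 1.** For every $k\ge0$ and $\epsilon\in\{0,1\}^k$ there are unique rational functions $c_{\epsilon,\eta}(Y)$, independent of $n$ and $X$, such that
$$\Psi_\epsilon(X;Y)=\sum_{\eta\in\{0,1\}^k}c_{\epsilon,\eta}(Y)\,B_\eta(X;Y)\qquad\text{for all }n\ge0.$$
They can be computed by Cramer's rule from the cases $n\le k$.

For $k\le1$ this gives $\Psi_\emptyset=B_\emptyset$, $\Psi_0=B_0$ and $\Psi_1=B_1$, which are the formulas of [K] and [RS2]. The case $k=2$ extends the main theorem of [AD] to general $a$.

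**Theorem 2.** With $z=y_2/y_1$,
$$\Psi_{00}=\frac{tB_{11}-\langle z\rangle B_{00}}{t-\langle z\rangle^2},\qquad \Psi_{11}=\frac{B_{00}-\langle z\rangle B_{11}}{t-\langle z\rangle^2},$$
$$\Psi_{10}=\frac{\langle az\rangle B_{10}-\tau B_{01}}{\delta[z]},\qquad \Psi_{01}=\frac{\langle az\rangle B_{01}-\tau B_{10}}{\delta[z]}.$$
Let $T^+(t)$ and $T^-(t)$ count the matrices in ${\rm QT}(4N+2)$ with positive and negative central block respectively, with weight $t$ for each rotation orbit of $-1$'s outside that block. Then
$$T^+(t)+2T^-(t)=p_{2N+2}\,q_{2N},\qquad 2T^+(t)+t\,T^-(t)=p_{2N}\,q_{2N+2}.\tag{2}$$
In particular,
$$T^+(2)+T^-(2)=2^{2N^2+N}\prod_{i,j=1}^N\frac{|4(j-i)+1|}{j-i+N}.\tag{3}$$

The function of [AD] in order $4N+2$ is a constant multiple of $\Psi_{00}+\tau\Psi_{11}=(\tau B_{11}+B_{00})/(\tau+\langle z\rangle)$. So it is a sum of two products, like the odd half-turn function of [RS1].

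For a square matrix $W$, let $W^*$ be $-W$ rotated by a quarter-turn.

**Theorem 3.** Let $W$ be a $k\times k$ matrix with $k\ge1$, and let $r\in\mathbb Z/4$ have the parity of $k$. There is a rational function $\rho_{W,r}\in\mathbb Q(L)$ such that, for every $L\ge k$ with $L\equiv r\pmod4$, the proportion of matrices in ${\rm QT}(L)$ with central block $W$ is $\rho_{W,r}(L)$. Moreover,
$$\rho_{W,r}(-L)=\rho_{W^*,-r}(L).$$
In particular, along each residue class the uniform measures have a local limit at the centre, and all its pattern probabilities are rational.

**Theorem 4.** Let
$$W_1=\begin{pmatrix}0&0&0\\0&1&0\\0&0&0\end{pmatrix},\quad W_2=\begin{pmatrix}0&-1&0\\-1&1&-1\\0&-1&0\end{pmatrix},\quad W_3=\begin{pmatrix}1&-1&1\\-1&1&-1\\1&-1&1\end{pmatrix}.$$
In ${\rm QT}(4\mu+1)$, $\mu\ge1$, these central blocks occur with the respective proportions
$$\frac{1+\xi}2,\qquad\frac{(1-3\xi)(3-\xi)}{16},\qquad\frac{(1+\xi)(5-3\xi)}{16},\qquad\text{where }\xi=\frac1{2\mu+1}.$$
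In ${\rm QT}(4\mu+3)$, $\mu\ge0$, the same formulas with $\xi=-1/(2\mu+1)$ give the proportions of $-W_1,-W_2,-W_3$.

Thus the four neighbours of the centre vanish with probability $\frac{\mu+1}{2\mu+1}$ in order $4\mu+1$, and $\frac{\mu}{2\mu+1}$ in order $4\mu+3$. These are Stroganov's Conjectures 1a and 1b.

The proof of Theorem 1 starts from recursions of Korepin's type, as in [K]. They do not determine $\Psi_\epsilon$ by interpolation. The new step is to show that, with one further vanishing condition, they define a space of dimension $2^k$ with basis $(B_\eta)$.

## 2. Recursions

A Laurent polynomial has *width $d$* in $u$ if it is a linear combination of $u^{-d},u^{-d+2},\dots,u^d$. All of $P,Q,\Psi_\epsilon$ are invariant under a common rescaling of their variables. The first lemma is essentially in [K, RS2].

**Lemma 5.** $P$ and $Q$ are symmetric Laurent polynomials, of widths $m-2$ and $m-1$ in each variable, and
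$$P(x,ax,U)=P(U)\prod_{u\in U}g(x,u),\qquad Q(x,ax,U)=\tau\,Q(U)\prod_{u\in U}g(x,u).\tag{4}$$

*Proof.* Multiplied by $\prod_{i<j}\alpha(u_j/u_i)$, each Pfaffian is an antisymmetric Laurent polynomial. It is odd in each variable for $P$ and even for $Q$. Hence it is divisible by $\prod_{i<j}[u_j/u_i]$. The widths follow by letting $u_i\to0$ and $u_i\to\infty$.

Since $\alpha(a)=0$, only the terms pairing $x$ with $ax$ survive in (4). Now use
$$\frac{\alpha(u/x)\,\alpha(u/(ax))}{[u/x]\,[u/(ax)]}=-g(x,u).\tag{5}$$
For odd $m$, the resulting sign is absorbed by the sign in the definition of $Q$. ∎

A symmetric Laurent polynomial of fixed parity in each variable that vanishes at $u_2=au_1$ is divisible by $\prod_{i<j}\alpha(u_i/u_j)$, which has width $2m-2$. So Lemma 5 determines $P$ and $Q$ recursively. For example, checking (4) gives
$$Q(u,v,w)=t+2-[u/v]^2-[u/w]^2-[v/w]^2.\tag{6}$$

We use the Yang–Baxter equation [K] in the following standard form. Let $R(z)$ act on $\mathbb C^2\otimes\mathbb C^2$ by fixing $e_{00}$ and $e_{11}$, and on the span of $e_{01},e_{10}$ by
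$$\frac1{[a^2z]}\begin{pmatrix}\tau&[1/z]\\ [1/z]&\tau\end{pmatrix}.$$
Let $\Phi(r,c)$ be the total weight of the arrays with row sums $r$ and column sums $c$. Then:

- Exchanging the parameters $x$ (upper) and $x'$ (lower) of adjacent rows applies $R(x/x')$ to the two corresponding indices of $r$.
- Exchanging the parameters $u$ (left) and $u'$ (right) of adjacent columns applies $R(u'/u)$ to the two corresponding indices of $c$.

The matrix $R(z)$ is symmetric, commutes with complementation, and has inverse $R(1/z)$.

Let $\mathbb K=\mathbb C(Y)$. Let $\mathcal E$ be the $\mathbb K$-vector space of sequences $(f_n(x_1,\dots,x_n))_{n\ge0}$ satisfying the following conditions.

- **(E1)** $f_n$ is a symmetric Laurent polynomial of width $2n+k-3$ in each variable.
- **(E2)** $f_{n+2}(x,ax,X)=\tau\prod_{u\in X}g(x,u)^2\prod_{y\in Y}g(x,y)\cdot f_n(X)$.
- **(E3)** $f_{n+2}(y_j/a,\,ay_j,\,X)=0$ for $1\le j\le k$.

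By Lemma 5 and $g(x,a^2x)=0$, every $B_\eta$ lies in $\mathcal E$.

**Lemma 6.** Every $\Psi_\epsilon$ lies in $\mathcal E$.

*Proof.* (E1). Exchanging $x_i$ and $x_{i+1}$ applies a matrix $R$ to $r$ and its inverse to $c$. By the properties of $R$ just listed, this preserves $\sum_r\Phi(r,(\bar r,\epsilon))$.

The entries of the first row and first column are nonnegative, and $r_1+c_1=1$. So the corner entry is $0$, with weight $1$, and exactly one of the other $2n+k-2$ entries in that row and column is nonzero. This gives the width.

(E2). Put $x_1=x$ and $x_2=ax$. A zero at position $(1,2)$ has weight $[1]=0$, so this entry is $1$. Then the rest of row 1, column 1 and column 2 is zero. Since $c_2=1$, we have $r_2=0$, and row 2 is zero as well.

The top left $2\times2$ block has weight $\tau^2$. Each further row or column, with parameter $u$, meets the frozen part in two entries of total weight $g(x,u)$. What remains is an arbitrary smaller $\epsilon$-array. The normalisation removes one factor $\tau$.

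(E3). This is a fusion argument. Give the first two rows the parameters $y/a$ and $ay$. Consider a column with parameter $u$, and put $s=[y/u]$. Let $C_v$ be the transfer matrix across this column, acting on the partial sums of these two rows, when the first two entries of the column sum to $v$.

Put $e_-=e_{01}-e_{10}$. Using $[a^2y/u][a^2u/y]=t-s^2$ and $[a^2y/u]-[a^2u/y]=(t-2)s$, we find
$$C_0e_{00}=s[a^2y/u]e_{00},\qquad C_0e_-=-s^2e_-,\qquad C_0e_{11}=-s[a^2u/y]e_{11},$$
$$C_1e_{00}=\tau s\,e_-,\qquad C_1e_-=\tau(t-2)s\,e_{11},\qquad C_1e_{11}=0.$$
Thus every column preserves the span of $e_{00},e_-,e_{11}$, and a column with $u=y$ annihilates it. The two rows start in the state $e_{00}$. So for $y=y_j$ their total weight is zero, whatever their column sums are. ∎

## 3. Proof of Theorem 1

Let $\mathcal E^{(n)}$ consist of the sequences in $\mathcal E$ with $f_0=\dots=f_{n-1}=0$.

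**Lemma 7.** If also $a^6\neq1$, then $\dim\mathcal E^{(n)}/\mathcal E^{(n+1)}\le\binom kn$. Hence $\dim\mathcal E\le2^k$.

*Proof.* For $f\in\mathcal E^{(n)}$, conditions (E1) and (E2) give
$$f_n=\phi\cdot\prod_{i<j}\alpha(x_i/x_j),$$
with $\phi$ symmetric and of width $k-1$ in each variable. Since $\alpha(a^2)=-[a^3]\ne0$, condition (E3) gives $\phi(y_j/a,ay_j,x_3,\dots,x_n)=0$ when $n\ge2$.

Let $V$ be the $k$-dimensional space of one-variable Laurent polynomials of width $k-1$ over $\mathbb K$. As a symmetric tensor in $V^{\otimes n}$, $\phi$ is a linear form on the degree $n$ part of the polynomial ring $\operatorname{Sym}(V^*)$. Evaluations span $V^*$, so $\phi$ annihilates the degree $n$ part of the ideal $I$ generated by the $k$ quadratic forms
$$v\longmapsto v(y_j/a)\,v(ay_j),\qquad 1\le j\le k.$$

Let $v$ be a common zero of these forms over $\overline{\mathbb K}$. Then $x^{k-1}v(x)$ is a polynomial in $x^2$ of degree at most $k-1$ that vanishes at $k$ distinct values of $x^2$. So $v=0$.

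The $k$ forms therefore form a regular sequence, and $\operatorname{Sym}(V^*)/I$ has Hilbert series $(1-w^2)^k/(1-w)^k=(1+w)^k$. This proves the first claim. The second follows because $\bigcap_n\mathcal E^{(n)}=0$. ∎

**Lemma 8.** For $\zeta\in\{0,1\}^k$ let $X_\zeta=(x_j:\zeta_j=1)$. For every $a$ with $a^4\ne1$, the determinant of the matrix $\big(B_\eta(X_\zeta;Y)\big)_{\zeta,\eta}$ is not identically zero.

*Proof.* The prefactor $\Pi(X_\zeta,Y_\eta)\Pi(X_\zeta,Y_{\bar\eta})$ is a function of $\zeta$ times a function of $\eta$, so we may remove it. Put $y_j=w^j$ and $x_j=bw^j$, where $[b]\alpha(b)\ne0$, and let $w\to\infty$. All Pfaffian entries stay bounded. An entry joining variables with different indices tends to $0$ for $P$. For $Q$ it tends to $-\sigma(a)$ when the indices are in increasing order.

If $\zeta\ne\eta$, some index occurs exactly once in $(X_\zeta,Y_\eta)$. So the matrix entry tends to $0$.

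If $\zeta=\eta$, the first Pfaffian tends to $\pm([b]/\alpha(b))^{|\eta|}$. The second contains each index exactly once, so it tends to $\pm\sigma(a)^{\lfloor k/2\rfloor}$. The limit matrix is diagonal and invertible. ∎

If $a^6\ne1$, the two lemmas show that the $B_\eta$ form a basis of $\mathcal E$, and Lemma 6 gives the expansion. The coefficients are obtained by setting $X=X_\zeta$ and applying Cramer's rule.

Now let $a_0^6=1$ and $a_0^4\ne1$. Choose numerical values of $x_1,\dots,x_k$ for which the determinant in Lemma 8 is nonzero in $\mathbb K$ at $a=a_0$. Cramer's rule shows that the coefficients are regular at $a_0$, so the expansion persists there by continuity. Uniqueness follows from Lemma 8. This proves Theorem 1. ∎

By uniqueness, $c_{\epsilon,\eta}$ is invariant under rescaling $Y$. Separating even and odd $n$ shows that it vanishes unless $|\eta|\equiv|\epsilon|\pmod2$.

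## 4. Rotation, and the proof of Theorem 2

For a word $\epsilon$ put $\epsilon'=(\epsilon_2,\dots,\epsilon_k,1-\epsilon_1)$. The next lemma extends recursions of [RS2] for $k=1$ and of [AD] for $k=2$.

**Lemma 9.**
$$\Psi_\epsilon(x,X;\,ax,y_2,\dots,y_k)=\tau^{1-\epsilon_1}\prod_{u\in X}g(x,u)\prod_{j\ge2}[ay_j/x]\cdot\Psi_{\epsilon'}(X;\,y_2,\dots,y_k,x).$$

*Proof.* Start with the columns in the order $(ax,x,X,y_2,\dots,y_k)$. We recover the required order by moving the column $ax$ to the right past $x$ and $X$, applying $R(u/(ax))$ when it passes $u$.

In the starting order, the top left entry must be $1$, so the rest of the first row and column is zero. As $r_1=1$, the final index of the column $x$ must be $0$. In the first exchange, this forces the column $x$ to have sum $0$ already, so it is a zero column. That exchange has weight $1$, and the moving column keeps the index $1$. The first row and the first two columns have total weight
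$$\tau\prod_{u\in X}g(x,u)[au/x]\prod_{j\ge2}[ay_j/x].$$

Absorb each factor $[au/x]$ into $R(u/(ax))$. Let $1-h$ be the index of the moving column, and $v$ that of the column $u$. The entries of $[au/x]R(u/(ax))$ are $\tau$ if both indices change. Otherwise they are $[ax/u]$ for $h=v$, and $[au/x]$ for $h\ne v$. These are the weights of an extra row with parameter $x$ below the columns $X$. Its partial sum $h$ runs from $0$ to $1-\epsilon_1$.

Transpose this row and append it as a last column with parameter $x$. This moves one entry from the end of column $i$ to the end of row $i$, so it preserves $r_i+c_i=1$. For a zero entry, the pair $(h,v)$ becomes $(1-v,h)$ and the two parameters are exchanged, so its weight is unchanged. This is a weight-preserving bijection onto the $\epsilon'$-arrays. The normalisations contribute $\tau^{-\epsilon_1}$. ∎

Make the same substitution in Theorem 1, apply (4), and compare coefficients. This gives
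$$c_{\epsilon',\eta'}(y_2,\dots,y_k,x)=\tau^{\epsilon_1-\eta_1}\,c_{\epsilon,\eta}(ax,y_2,\dots,y_k)\,\frac{\prod_{j\ge2,\ \eta_j=\eta_1}[a^2x/y_j]}{\prod_{j\ge2,\ \eta_j\ne\eta_1}[ay_j/x]}.\tag{7}$$

Apply (7) $k$ times, starting from $(ay_1,\dots,ay_k)$. Each pair $i<j$ contributes one factor and later its inverse. The factor is $[ay_i/y_j]$ if $\eta_i=\eta_j$, and $[a^2y_j/y_i]^{-1}$ otherwise. Hence
$$c_{\bar\epsilon,\bar\eta}(Y)=\tau^{|\epsilon|-|\eta|}c_{\epsilon,\eta}(Y).\tag{8}$$

**Proof of Theorem 2.** For $n=1$ we have $\Psi_{10}=[ay_2/x]$, $B_{10}=\langle x/y_2\rangle$ and $B_{01}=\langle x/y_1\rangle$. The last two are linearly independent, and
$$\langle az\rangle\langle x/y_2\rangle-\tau\langle x/y_1\rangle=\sigma(z)\sigma(ay_2/x).$$
By Theorem 1, this determines $\Psi_{10}$ for all $n$. Equation (7) then gives
$$c_{00,00}=-\frac{\langle z\rangle}{\delta\alpha(z)},\qquad c_{00,11}=\frac{t}{\delta\alpha(z)},$$
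and (8) gives $\Psi_{01}$ and $\Psi_{11}$.

The matrices counted by $T^+$ and $T^-$ correspond to the $00$-arrays and the $11$-arrays with $n=2N$. Setting all parameters to $1$ gives (2).

At $t=2$ we have $\alpha(x)=\langle x^2\rangle/2$. Schur's identity $\operatorname{Pf}\big(\frac{w_j-w_i}{w_j+w_i}\big)=\prod_{i<j}\frac{w_j-w_i}{w_j+w_i}$, with $w_i=u_i^4$, yields
$$Q(u_1,\dots,u_{2N})=2^{-N(N-1)}\prod_{i<j}\langle u_j/u_i\rangle.$$
So $q_{2N}=2^{N^2}$, and (2) gives $T^+(2)+T^-(2)=4^Np_{2N}q_{2N}$. Here $p_{2N}q_{2N}$ is the $2$-enumeration of ${\rm QT}(4N)$. By [K, Theorem 3] it equals $2^{2N^2-N}\prod_{i,j=1}^N|4(j-i)+1|/(j-i+N)$. This proves (3). ∎

## 5. The Pfaffians at $t=1$

In Sections 5 and 6 we take $a=e^{i\pi/3}$, so that $\tau=t=1$.

At this value, $P$ in $2N$ variables is the square of the partition function of all ASMs of order $N$, with our weights ([O]; [RS2, Section 5]). Thus $p_{2N}=A(N)^2$. Then (1) and the cases $k\le1$ of Theorem 1 give $q_m=A_{\rm HT}(m)$.

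With $\beta_N=\binom{3N}N/\binom{2N}N$, the known product formulas for these numbers [K, RS1] say that
$$\frac{p_{2N+2}}{p_{2N}}=\Big(\frac{3N+1}{2N+1}\Big)^2\beta_N^2,\quad \frac{q_{2N+1}}{q_{2N}}=\beta_N,\quad \frac{q_{2N}}{q_{2N-1}}=\frac43\beta_N,\quad \frac{\beta_{N+1}}{\beta_N}=\frac{3(3N+1)(3N+2)}{4(2N+1)^2}.\tag{9}$$
Use (9) to extend the sequences to negative indices. The last ratio is invariant under $N\mapsto-1-N$, so $\beta_{-N}=1/\beta_N$. Induction then gives
$$p_{-m}=(3/4)^mp_m,\qquad q_{-m}=(3/4)^mq_m.$$

For $L+d\equiv0\pmod4$ put $b_d(L)=p_{(L+d)/2}\,q_{(L-d)/2}$, a positive number. By (1) and (2),
$$T_L=b_0,\quad b_{-1},\quad \tfrac13(b_2+b_{-2}),\quad b_1\qquad\text{for }L\equiv0,1,2,3\pmod4.$$
(With (9), the third case is the formula of Aval and Duchon.) Use these expressions to define $T_L$ for all integers $L$.

By (9), $b_{d+4}(L)/b_d(L)$ is a rational function of $L$. Also $b_{-d}(-L)=(3/4)^Lb_d(L)$. Therefore $\gamma_d(L)=b_d(L)/T_L$ is a rational function, regular at all integers $L\equiv-d\pmod4$, and
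$$\gamma_d(-L)=\gamma_{-d}(L).\tag{10}$$

Let $\mathbf p=(\mathbf p_1,\mathbf p_2,\dots)$ be indeterminates. For a finite list $\theta$, let $\mathbf p(\theta)$ be its sequence of power sums.

**Lemma 10.** Let $F$ be one of three families: $P$ with $m$ even, $Q$ with $m$ even, or $Q$ with $m$ odd. There is a series $\widehat F(m;\mathbf p)\in\mathbb Q(m)[[\mathbf p]]$ with the following properties.

(a) Let $\theta=(\theta_1,\dots,\theta_\ell)$. The coefficients of $\widehat F(m;\mathbf p(\theta))$ are regular at every integer $m\ge\ell$ of the given parity. There the series is the Taylor series of $F(e^{\theta_1},\dots,e^{\theta_\ell},1^{m-\ell})/F(1^m)$.

(b) $\widehat F(-m;-\mathbf p)=\widehat F(m;\mathbf p)$.

Moreover, for $P$ with $m$ even and for $Q$ with $m$ odd,
$$\frac{F(e^{\theta_1},\dots,e^{\theta_m})}{F(1^m)}=1+\kappa_m\sum_{i<j}(\theta_i-\theta_j)^2+O(\theta^3),\qquad \kappa_m=\begin{cases}\frac5{12}-\frac5{4(m^2-1)},&m\text{ even},\\[2pt] \frac5{12}+\frac1{4m^2},&m\text{ odd}.\end{cases}\tag{11}$$

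*Proof.* We first express $P$ and $Q$ by Schur polynomials, as in [O, RS1, RS2]. Let $S_m^-$ and $S_m^+$ be the Schur polynomials in $z_i=u_i^2$ with parts $\lfloor(m-i)/2\rfloor$ and $\lceil(m-i)/2\rceil$, $1\le i\le m$. Let $\omega=a^2$.

The exponents in each alternant lie in two classes modulo $3$, so $S_m^\pm$ vanishes at $(z,\omega z,\omega^2z,\dots)$. Hence $S_m^\pm(z,\omega z,z_3,\dots,z_m)$ is divisible by $\prod_{i\ge3}(z_i-\omega^2z)$. The exponents of $z$ in it lie between the sum of the two smallest parts and the sum of the two largest parts, and these sums differ by $m-2$. Comparing lowest terms shows that the quotient is $S^-_{m-2}$ for $S^-_m$, and $(1+\omega)zS^+_{m-2}$ for $S_m^+$.

At this value of $a$ we have $g(x,u)=[au/x]^2$. The uniqueness noted after Lemma 5 therefore gives, up to nonzero constants,
$$P=(u_1\cdots u_m)^{2-m}(S_m^-)^2,\qquad Q=(u_1\cdots u_m)^{1-m}S_m^-S_m^+.$$
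Put $u_i=e^{\theta_i}$. Then $P\propto(\chi^-)^2$ and $Q\propto\chi^-\chi^+$, where
$$\chi^\pm(\theta)=\frac{\det(e^{\theta_il_j})}{\prod_{i<j}\sinh(\theta_j-\theta_i)},\qquad l_j=3\Big(j-\frac{m+1}2\Big)\pm\frac{(-1)^j}2.$$

Expand the exponentials and apply the Cauchy–Binet formula, as in the character expansion of the Harish-Chandra–Itzykson–Zuber integral. This gives
$$\frac{\chi^\pm(\theta)}{\chi^\pm(0)}=\prod_{i<j}\frac{\theta_i-\theta_j}{\sinh(\theta_i-\theta_j)}\cdot\sum_\nu\frac{s_\nu(l)\,s_\nu(\theta)}{(m)_\nu},\qquad (m)_\nu=\prod_{(i,j)\in\nu}(m+j-i).\tag{12}$$
Here $s_\nu$ is a Schur function, and $\nu$ runs over partitions with at most $m$ parts.

The sum $E(m,w)=\sum_je^{l_jw}$ equals
$$\frac{2\cosh\frac{(3\pm1)w}2\,\sinh\frac{3mw}2}{\sinh3w}\qquad\text{or}\qquad\frac{e^{\mp w/2}\sinh\frac{3(m+1)w}2+e^{\pm w/2}\sinh\frac{3(m-1)w}2}{\sinh3w}$$
for even or odd $m$ respectively. In both cases $E(-m,w)=-E(m,-w)$. So, for a fixed parity, the $i$th power sum of $l$ is a polynomial in $m$ that is multiplied by $(-1)^{i-1}$ under $m\mapsto-m$. Thus $s_\nu(l)$ is a polynomial in $m$, and $m\mapsto-m$ turns it into $s_{\nu^\top}(l)$, where $\nu^\top$ is the conjugate partition.

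Now sum over all partitions in (12), and regard the result as an element of $\mathbb Q(m)[[\mathbf p]]$. Let $\widehat F$ be the appropriate product of two such series.

Substituting the power sums of $\ell$ variables kills the terms in which $\nu$ has more than $\ell$ parts. The remaining denominators are nonzero for $m\ge\ell$. This proves (a).

The logarithm of the product in (12) is a sum of quadratic forms in $m,\mathbf p_1,\mathbf p_2,\dots$. So that product is invariant under $(m,\mathbf p)\mapsto(-m,-\mathbf p)$. The same substitution sends $s_\nu(\theta)$ to $(-1)^{|\nu|}s_{\nu^\top}(\theta)$ and $(m)_\nu$ to $(-1)^{|\nu|}(m)_{\nu^\top}$. It therefore exchanges the terms $\nu$ and $\nu^\top$. This proves (b).

For (11), we may assume $m\ge2$ and, by scale invariance, $\sum\theta_i=0$. Then (12) has no linear term, and its quadratic term is
$$\Big(\frac{v}{2m(m^2-1)}-\frac16\Big)\sum_{i<j}(\theta_i-\theta_j)^2,\qquad v=\sum_j l_j^2-\frac1m\Big(\sum_j l_j\Big)^2.$$
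Here $v-\frac34m(m^2-1)$ equals $\frac m4\pm\frac{3m}2$ for even $m$, and $\frac{m^2-1}{4m}$ for odd $m$. Adding the contributions of the two factors gives (11). ∎

## 6. Proof of Theorem 3

Let $L=2n+k$. A matrix in ${\rm QT}(L)$ is determined by its central $k\times k$ block $W$ and its top left $n\times(n+k)$ block. The latter is an $\epsilon$-array for some $\epsilon$. Say that $W$ *fits* $\epsilon$ if, for every $j$:

- starting from $\epsilon_{k+1-j}$ and adding the entries of row $j$ of $W$ in order, one stays in $\{0,1\}$ and ends at $1-\epsilon_j$;
- starting from $\epsilon_j$ and adding the entries of column $j$ in order, one stays in $\{0,1\}$ and ends at $1-\epsilon_{k+1-j}$.

These are exactly the ASM conditions on the middle rows and columns. Suppose $W$ has the symmetry required in order $L$. Then its proportion is the sum of $\Psi_\epsilon(1^n;1^k)/T_L$ over the words $\epsilon$ that it fits and that satisfy $2|\epsilon|+k\equiv L\pmod4$. If $W$ lacks that symmetry, its proportion is zero.

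The map $W\mapsto W^*$ preserves the required symmetry, and $W$ fits $\epsilon$ if and only if $W^*$ fits $\bar\epsilon$. Complementation negates $2|\epsilon|+k$ modulo $4$. So it suffices to find rational functions $\rho_\epsilon$ with
$$\frac{\Psi_\epsilon(1^n;1^k)}{T_L}=\rho_\epsilon(L)\quad(n\ge0,\ n\equiv|\epsilon|\bmod2),\qquad \rho_\epsilon(-L)=\rho_{\bar\epsilon}(L).$$

Choose $\vartheta\in\mathbb C^k$ so that no denominator of a coefficient $c_{\epsilon,\eta}$ vanishes identically on the curve $y_j=e^{w\vartheta_j}$. Define
$$G_\epsilon(L;\mathbf p;w)=\sum_{\eta}c_{\epsilon,\eta}(e^{w\vartheta})\,\gamma_d(L)\,\widehat P\Big(\frac{L+d}2;\mathbf p+\mathbf p(w\vartheta_\eta)\Big)\,\widehat Q\Big(\frac{L-d}2;\mathbf p+\mathbf p(w\vartheta_{\bar\eta})\Big).$$
The sum is over $|\eta|\equiv|\epsilon|\pmod2$, with $d=2|\eta|-k$, and $\widehat Q$ is the series for $m\equiv k\pmod2$. This expression lies in $w^{-D}\,\mathbb C(L)[[w,\mathbf p]]$ for some $D$.

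Substitute $\mathbf p=\mathbf p(\theta_1,\dots,\theta_\ell)$, and then $L=2n+k$ with $n\ge\ell$ and $n\equiv|\epsilon|\pmod 2$. By Theorem 1 and Lemma 10(a), we obtain the Taylor series of
$$\Psi_\epsilon(e^{\theta_1},\dots,e^{\theta_\ell},1^{n-\ell};e^{w\vartheta})/T_L,$$
which contains no negative powers of $w$. This holds for every $\ell$ and infinitely many $L$. Therefore $G_\epsilon\in\mathbb C(L)[[w,\mathbf p]]$.

Let $\rho_\epsilon(L)$ be its constant term. The case $\ell=0$ shows that $\rho_\epsilon$ has the required values. They are rational at infinitely many integers, so $\rho_\epsilon\in\mathbb Q(L)$.

Finally, (8), (10) and Lemma 10(b) give
$$G_\epsilon\big(-L;-\mathbf p(w\vartheta);w\big)=G_{\bar\epsilon}(L;0;w),$$
because the term $\eta$ on the left equals the term $\bar\eta$ on the right. Setting $w=0$ gives $\rho_\epsilon(-L)=\rho_{\bar\epsilon}(L)$.

Each $\rho_{W,r}$ takes values in $[0,1]$ along its residue class, so it has a rational limit as $L\to\infty$. This proves the last assertion. ∎

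## 7. Proof of Theorem 4

We first compute $\Psi_{111}$ for general $a$. Write $\alpha_{ij}=\alpha(y_i/y_j)$. For $\{i,j,l\}=\{1,2,3\}$ put
$$N_0=(t-1)^2+1+\langle y_1^2/y_2^2\rangle+\langle y_1^2/y_3^2\rangle+\langle y_2^2/y_3^2\rangle,\qquad D_0=\alpha_{12}\alpha_{13}\alpha_{23},$$
$$N_l=\langle y_l^2/(y_iy_j)\rangle+(t-1)\langle y_i/y_j\rangle,\qquad D_l=\alpha_{ij}[y_l/y_i][y_l/y_j].$$

**Proposition 11.**
$$\delta^2\,\Psi_{111}=\frac{N_0}{D_0}B_{111}+\frac{N_1}{D_1}B_{100}+\frac{N_2}{D_2}B_{010}+\frac{N_3}{D_3}B_{001}.\tag{13}$$

*Proof.* By continuity we may assume $a^6\neq1$. Put $\Gamma_l=N_lD_0/D_l$ and
$$I_1=N_0P(x,Y)+\sum_{l=1}^3\Gamma_l\,Q(x,y_i,y_j),\qquad I_0=N_0Q(Y)+t\sum_{l=1}^3\Gamma_l.$$
We claim that $I_1=0$ and $I_0=\delta^2D_0$.

Both are symmetric rational functions of the $y_i^2$ with at most simple poles at $y_i^2=y_j^2$. Symmetry excludes such poles. So both are Laurent polynomials, and they have width $4$ in each $y_i$.

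At $y_2=ay_1$ we have $\Gamma_1=\Gamma_2=0$ and $N_0=\tau N_3$. Also $\Gamma_3=-g(y_1,y_3)N_3$ by (5). By (4), both $I_1$ and $I_0$ vanish there. Hence each is $D_0$ times a factor independent of $Y$. By scale invariance, that factor is a constant.

For $I_1$, take $(x,y_1,y_2,y_3)=(1,1/a,a,y)$, where $D_0\ne0$. By (4), only the terms $l=1,2$ survive, and
$$I_1=\frac{\alpha(a^2)}{[a^{-2}]}\,\tau\,[y][a^2y][a^2/y]\,(N_1-N_2).$$
Here $N_1-N_2=\big(\sigma(a^3)-(t-1)\sigma(a)\big)\sigma(y)=0$.

For $I_0$, take $y_j=w^j$ and let $w\to\infty$. Then $N_l/D_l\to0$ for $l=1,2,3$, while $N_0Q(Y)/D_0\to\delta^2$ by (6). This proves the claim.

Let $f\in\mathcal E$ be the right side of (13). It is nonzero by Lemma 8. Both $f$ and $\Psi_{111}$ vanish for even $n$, and also for $n=1$, since $f_1=I_1/D_0$. By Lemma 7, $\dim\mathcal E^{(3)}\le1$. So $\Psi_{111}=\lambda(Y)f$ for some $\lambda\in\mathbb K$.

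Now (8) gives the expansion of $\Psi_{000}$. Evaluating it at $n=0$ yields $1=\lambda I_0/D_0=\lambda\delta^2$. ∎

Return to $a=e^{i\pi/3}$, where $\delta=-3$. Say that a word of length $3$ has *type* $0$ if it is constant, and type $l$ if its $l$th letter differs from the other two. Let $B_{(l)}$ be $B_\eta$ for the word $\eta$ of type $l$ with $|\eta|\equiv n\pmod2$.

Apply (7) to (13) along $111\to110\to100\to000$, using $\alpha(ax/y)=[a^2x/y][y/x]$. For $n\equiv|\epsilon|\pmod2$ this gives
$$9\Psi_\epsilon=\sum_{l=0}^3\frac{N_l^\epsilon}{D_l}B_{(l)},\tag{14}$$
with the following numerators.

| $\epsilon$ | $(N_0^\epsilon,N_1^\epsilon,N_2^\epsilon,N_3^\epsilon)$ | value at $Y=(1,1,1)$ |
|---|---|---|
| $111,\ 000$ | $(N_0,N_1,N_2,N_3)$ at $(y_1,y_2,y_3)$ | $(7,2,2,2)$ |
| $110$ | $(N_3,N_2,N_1,N_0)$ at $(y_1,y_2,ay_3)$ | $(-1,1,1,1)$ |
| $100$ | $(N_1,N_0,N_3,N_2)$ at $(y_1,ay_2,ay_3)$ | $(-1,1,1,1)$ |

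Let $L=2n+3$, $X=1^n$ and $y_j=e^{w\vartheta_j}$, with distinct $\vartheta_j$. Let $\xi=1/(n+2)$ for odd $n$ and $\xi=-1/(n+1)$ for even $n$. This agrees with the statement of Theorem 4. We take the constant term in $w$ of (14), divided by $T_L$.

At $w=0$, the ratio $J=B_{(0)}/T_L$ equals $p_{n+3}q_n/(p_{n+1}q_{n+2})$ for odd $n$, and $p_nq_{n+3}/(p_{n+2}q_{n+1})$ for even $n$. In both cases (9) gives
$$J=\tfrac3{16}(3-\xi)^2.$$

For $l=1,2,3$, we have $B_{(l)}=T_L$ at $w=0$, and (11) gives
$$\frac{B_{(l)}}{T_L}=1+w^2\Big(n\kappa_{n+1}\vartheta_l^2+\kappa_{n+2}\big((n+1)(\vartheta_i^2+\vartheta_j^2)-2\vartheta_i\vartheta_j\big)\Big)+O(w^3).$$
Also
$$\frac1{D_l}=-\frac{3\,(1+O(w^2))}{4w^2(\vartheta_l-\vartheta_i)(\vartheta_l-\vartheta_j)}.$$
When divided by $(\vartheta_l-\vartheta_i)(\vartheta_l-\vartheta_j)$ and summed over $l$, the quantities $\vartheta_l^2$, $\vartheta_i^2+\vartheta_j^2$ and $\vartheta_i\vartheta_j$ give $1$, $-1$ and $1$. So the $w^2$ terms of the $B_{(l)}$ contribute $N_1^\epsilon(1,1,1)\,K$, where
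$$K=\tfrac34\big((n+3)\kappa_{n+2}-n\kappa_{n+1}\big)=\tfrac3{16}(5+6\xi+\xi^2).$$

Let $C_\epsilon$ be the constant term of $\sum_{l=1}^3N_l^\epsilon/D_l$, which does not depend on $n$. We have shown that
$$9\rho_\epsilon=\begin{cases}7J+2K+C_\epsilon,&\epsilon=111,\ 000,\\ -J+K+C_\epsilon,&\epsilon=110,\ 100.\end{cases}$$

The smallest cases determine the constants. For $n=0$ we have $(J,K)=(3,0)$, $\rho_{000}=1$ and $\rho_{110}=0$. For $n=1$ we have $(J,K)=(\frac43,\frac43)$, $\rho_{111}=0$ and $\rho_{100}=\frac13$. Hence $C_{111}=C_{000}=-12$ and $C_{110}=C_{100}=3$. Substituting,
$$\rho_\epsilon=\frac{(1-3\xi)(3-\xi)}{16}\quad(\epsilon=111,\ 000),\qquad \rho_\epsilon=\frac{1+\xi}4\quad(\epsilon=110,\ 100).$$

Reflecting the matrices reverses $\epsilon$, so $\rho_{001}=\rho_{100}$ and $\rho_{011}=\rho_{110}$. By the conditions in Section 6, exactly one quarter-turn symmetric $3\times3$ block fits each word. It is $W_1$ for $100$ and $001$, $W_2$ for $111$, and $W_3$ for $010$. For the complementary words it is the negative of these.

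This gives the first two proportions in Theorem 4. The third is $1$ minus their sum. ∎

For example, the $12$ matrices of order $7$ split as $4+5+3$, and the $100$ matrices of order $9$ split as $60+7+33$.
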